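# Stable homology of moduli spaces of framed links, and Kirby calculus in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirby's theorem describes the path-components of a space whose points are framed links in the 3-ball and whose paths are isotopies and handle slides. We determine all of the homology of this space after stabilisation by blow-ups. For the links presenting a given marked 3-manifold, it is the homology of an explicit infinite loop space, which does not depend on the manifold. The rational cohomology of each component is polynomial, with $2k+2$ generators in degree $4k$.

The main step is an unstable theorem: the moduli space of 3-manifolds is the homotopy quotient of this space of links by the action of the links that present the ball. We deduce that every rational homology class of $B\mathrm{Diff}_\partial(M)$ is represented by a family of Kirby diagrams.

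*Mathematics Subject Classification:* 57R65, 55P47, 55R80, 57S05.
*Key words:* moduli spaces of submanifolds, stable homology, Kirby calculus, cobordism categories.

## 1. Introduction

Let $P$ be a closed manifold and $N$ the interior of a connected manifold with non-empty boundary. Palmer [Pal21] studied the moduli spaces $C_{nP}(N)$ of $n$ disjoint copies of $P$ in $N$, in a standard isotopy class. He proved that their homology stabilises if $\dim P\leqslant\frac12(\dim N-3)$. He asked what the limiting homology is, and what happens in the dimensions where submanifolds can knot and link. For points the limit is computed by scanning [McD75], but, as he observes, scanning gives the wrong answer for circles in $\mathbb R^3$.

For circles in dimension three there is a classical theorem that treats all knot and link types at once, and in which one also stabilises by adding components.

**Theorem 1.1** ([Lic62, Wal60, Kir78]). *Every closed connected oriented 3-manifold is obtained by surgery on a framed link in $S^3$. Two framed links give the same manifold if and only if they are related by isotopies and handle slides after adding split unknots with framings $\pm1$.*

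This is the degree-zero part of a stable homology calculation, for a moduli space of links whose components may slide over one another. We carry out that calculation in all degrees.

**⟨i.⟩ The space of Kirby diagrams.** Let
$$\mathcal M=\coprod_{[M]}B\mathrm{Diff}_\partial(M)$$
be the moduli space of compact connected oriented 3-manifolds with boundary $S^2$. Surgery maps the moduli space of framed links in $D^3$ to $\mathcal M$. We enlarge the space of links by allowing the surgeries to be done in succession, with later components moving freely in the manifold produced by the earlier ones. Call the result $\mathcal K=\coprod_n\mathcal K_n$, where $n$ is the number of components.

For example, $\mathcal K_2$ is the double mapping cylinder of
$$\{\text{2-component links}\}\longleftarrow\{\text{ordered 2-component links}\}\longrightarrow\{K_1\subset D^3,\ K_2\subset D^3_{K_1}\},$$
where everything is framed and $D^3_{K_1}$ is the result of surgery on $K_1$. A path in the right-hand space along which $K_2$ crosses the core of the new solid torus is a handle slide. In general $\mathcal K_n$ is glued from $3^{n-1}$ spaces of this kind, and $\pi_0\mathcal K$ is the set of framed links up to isotopy and handle slides (Lemma 2.4).

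Write $\mathcal K(M)$ for the homotopy fibre of $\mathcal K\to\mathcal M$ over $M$. Its points are diagrams together with an identification of the surgered manifold with $M$. Let $\mathcal K_\infty$ and $\mathcal K_\infty(M)$ be the mapping telescopes of the operation that adds a split two-component unlink with framings $+1$ and $-1$.

**⟨ii.⟩ Stable homology.** Let $G=S(O(2)\times O(2))\leqslant SO(4)$, and let $MTSO(3)$ be the Thom spectrum of the negative of the tautological bundle on $BSO(3)$. The action of $G$ on $S^3$ gives a bundle of 3-manifolds over $BG$, with a Madsen–Tillmann map $s$. Define
$$\mathbf K=\mathrm{fib}\bigl(s\colon\Sigma^\infty BG_+\longrightarrow MTSO(3)\bigr).$$

**Theorem 1.2** (Special case of Theorem A). *For every $M$ there is a map $\mathcal K_\infty(M)\to\Omega^\infty\mathbf K$ inducing an isomorphism on integral homology.*

**⟨iii.⟩ Kirby's theorem in families.** The space $\mathcal E=\mathcal K(D^3)$ of diagrams of the ball is a monoid, and it acts on $\mathcal K$ by split union. Theorem 1.1 implies that $\pi_0\mathcal K/\pi_0\mathcal E=\pi_0\mathcal M$. The same holds at the level of spaces, and there is also a version with no handle slides.

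**Theorem 1.3** (Equivalent to Theorem B).

1. *Surgery induces a weak equivalence $\mathcal K/\!\!/\mathcal E\to\mathcal M$ from the homotopy quotient.*
2. *Consider the category whose space of objects is the moduli space of framed links in $D^3$, and whose morphisms are given by doing surgery on a sublink that presents the ball. Surgery induces a weak equivalence from its classifying space to $\mathcal M$.*

**⟨iv.⟩ Corollaries for rational cohomology.** Let $\Lambda$ be the polynomial $\mathbb Q$-algebra with $2k+2$ generators in degree $4k$ for each $k\geqslant1$.

**Corollary 1.4.** *Let $M$ be a compact connected oriented 3-manifold with boundary $S^2$.*

1. *The path-components of $\mathcal K_\infty(M)$ are indexed by $\mathbb Z^2$, and each has rational cohomology $\Lambda$.*
2. *Each path-component of $\mathcal K_\infty$ lying over $B\mathrm{Diff}_\partial(M)$ has rational cohomology $H^*(B\mathrm{Diff}_\partial(M);\mathbb Q)\otimes\Lambda$.*
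3. *The map $H_*(\mathcal K;\mathbb Q)\to H_*(\mathcal M;\mathbb Q)$ is surjective.*

Part 3 is a parametrised form of the Lickorish–Wallace theorem.

**⟨v.⟩ Related results.**

*Spaces of links.* Unlinks and split links in dimension three are studied in [BH13, Kup13, BB22]. Guès [Guè25] and Buryak [Bur26] prove stability theorems beyond Palmer's range of dimensions. These works consider links up to isotopy only.

*Kirby calculus.* Fenn and Rourke [FR79] reduced Kirby's moves to a single kind of blow-down. This is the case of Theorem 1.3(2) in which the sublink is a $\pm1$-framed unknot. Juhász [Juh18] gave a presentation of the cobordism 1-category by surgeries of all indices. These are low-degree statements. We use Theorem 1.1 as an input.

*Parametrised Morse theory.* The closest earlier work is that of Perlmutter [Per17], which builds on Madsen and Weiss [MW07]. He identifies the classifying spaces of categories of cobordisms carrying Morse functions with restricted indices. The case $d=3$, $k=1$ of his Theorem B is the counterpart of our Proposition 6.1, which we prove independently because our model is different.

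A classifying space does not determine the morphism spaces of a category, and it is these that are spaces of Kirby diagrams. The new ingredient that gives access to them is Theorem 5.1.

*Methods.* Our induction follows the pattern of resolution and factorisation in [RW16] and [Pal21, §3]. Resolving by parallel copies of an attaching map is suggested by [GRW17]. Studying a functor on a cobordism category that inverts every morphism goes back to Tillmann [Til97].

**⟨vi.⟩ Open questions.** We prove no stable range. The handle slides are also essential to Theorem 1.2, which does not compute the stable homology of the spaces $C_{nS^1}(\mathbb R^3)$ themselves. It would be interesting to extend Theorem 1.2 to links in a 3-manifold that is not simply connected, and to framed $p$-spheres in dimension $2p+1$.

**Outline.** Section 2 gives precise statements. In §3 we isolate the formal part of the induction as a contractibility criterion, and §4 contains the geometric lemmas. Theorem B is proved in §5. In §6 we identify the classifying space of the surgery category, and in §7 we deduce Theorem A and Corollary 1.4.

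## 2. Precise formulation of the main results

Manifolds are smooth and oriented. Diffeomorphisms preserve orientation and fix a collar of the boundary. Categories are $\infty$-categories, and fibres, fibre products and colimits are homotopy-theoretic. We write $|\cdot|$ for classifying spaces and geometric realisations. A map is $k$-connected if its fibres are $(k-1)$-connected.

### 2.1. Framed links and surgery

The group $G$ acts on the solid tori $T_1=S^1\times D^2$ and $T_2=D^2\times S^1$, whose union is $\partial(D^2\times D^2)$.

**Definition 2.1.** A *framed link* $L$ in a 3-manifold $M$ is a finite set of $G$-orbits of orientation-preserving embeddings $T_1\hookrightarrow\mathrm{int}\,M$ with disjoint images, called its *tubes*. We write $M\smallsetminus L$ for the complement of the tubes. Let $\mathrm{Link}_r(M)$ be the space of $r$-tuples of disjoint, possibly empty, framed links. It is topologised as a disjoint union of quotients of embedding spaces.

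The $n$-component part of $\mathrm{Link}_1(M)$ is weakly equivalent to the covering space of $\mathrm{Emb}(nS^1,M)/\mathrm{Diff}(nS^1)$ that records a homotopy class of framing on each component. (Here reversing the orientation of a circle is allowed.)

The *surgered manifold* $M_L$ is obtained by deleting the cores of the tubes and gluing in copies of $T_2$ by $(x,ty)\sim(tx,y)$, for $x,y\in S^1$ and $0<t\leqslant1$. The new solid tori, parametrised by $(y,z)\mapsto(z,\bar y)\colon T_1\to T_2$, form the *dual* framed link $L^*\subset M_L$. There are canonical diffeomorphisms
$$(M_L)_{L^*}\cong M,\qquad (M_L)_{L'}\cong M_{L\cup L'}\quad\text{for } L' \text{ disjoint from } L.$$
Each extends the identity map of the dense complement of the cores. So any diagram of such identifications commutes.

We will need to carry along an extra link that takes no part in the surgeries.

**Definition 2.2.** For $j,r\geqslant0$, let $X^j_r$ be the classifying space of the topological groupoid of tuples $(M,J;L_1,\dots,L_r)$ and diffeomorphisms between them. Here:

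- $M$ is compact and connected, with boundary $S^2$;
- $J$ is a framed link with $j$ numbered and parametrised components, called the *spectator*;
- $L_1,\dots,L_r$ are framed links, disjoint from $J$ and from each other.

These spaces form a simplicial space $X^j_\bullet$. The face $d_0$ does surgery on $L_1$, the face $d_r$ forgets $L_r$, and the other faces replace $L_i,L_{i+1}$ by their union. Degeneracies insert an empty link. We omit $j$ when it is zero, so $X_0=\mathcal M$.

By isotopy extension, the fibre of the first-vertex map $X^j_r\to X^j_0$ over $(M,J)$ is $\mathrm{Link}_r(M\smallsetminus J)$. The assignment
$$(M;L_1,\dots,L_r)\longmapsto(M_{L_1\cup\dots\cup L_r};L_r^*,\dots,L_1^*)$$
is an equivalence $X\simeq X^{\mathrm{op}}$ which is the identity on vertices. We call it *reversal*.

### 2.2. The surgery category

Let $\mathcal C^j$ be the Segal space freely generated by $X^j_\bullet$. Recall that a *necklace* is a simplicial set $\Delta^{r_1}\vee\dots\vee\Delta^{r_m}$ made of simplices, called *beads*, joined end to end. Let $\mathrm{Nec}$ be the category of necklaces and endpoint-preserving maps. Barkan and Steinebrunner [BS23, Theorem A and §1.2] show that $\mathcal C^j_0=X^j_0$ and that there is a natural equivalence
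$$\mathcal C^j_1\simeq\operatorname*{colim}_{\Delta^{r_1}\vee\dots\vee\Delta^{r_m}\in\mathrm{Nec}^{\mathrm{op}}}X^j_{r_1}\times_{X^j_0}\dots\times_{X^j_0}X^j_{r_m}.\tag{2.1}$$

The number of components is additive under composition, and the morphisms with no components form a copy of $X_0^j$. Hence $\mathcal C^j$ is complete, and we regard it as a category. Constant simplicial spaces are Segal, so $|\mathcal C^j|\simeq|X^j_\bullet|$.

By Hatcher's theorem [Hat83], $\mathrm{Diff}_\partial(D^3)$ is contractible. So the component of $D^3$ in $\mathcal M$ is contractible. We call a manifold in this component a *ball*.

**Definition 2.3.** The *space of Kirby diagrams* $\mathcal K=\coprod_n\mathcal K_n$ is the space of morphisms of $\mathcal C$ with source $D^3$, graded by the number of components. The surgery map $\mathcal K\to\mathcal M$ takes the target. Thus $\mathcal K(M)=\mathcal C(D^3,M)$ and $\mathcal E=\mathcal C(D^3,D^3)$.

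Here is a concrete description. A word $c\in\{0,*,1\}^{n-1}$ labels the gaps in a row of $n$ dots. Cut the row into *stages* at the gaps labelled $1$, and cut the stages into *groups* at the gaps labelled $*$.

Let $\mathcal K_c$ be the space of sequences of framed links, one for each stage. The first lies in $D^3$, and each of the others lies in the result of surgery on its predecessors. The components of each link are distributed among the groups of that stage, one for each dot.

Changing $*$ to $0$ merges two groups. Changing $*$ to $1$ regards the later groups of a stage as lying in the manifold obtained by surgery on the earlier ones. This defines a diagram on the poset $\{0\leftarrow*\to1\}^{n-1}$.

**Lemma 2.4.** *For $n\geqslant1$ we have $\mathcal K_n\simeq\operatorname{colim}_c\mathcal K_c$. The set $\pi_0\mathcal K_n$ is the set of $n$-component framed links modulo isotopy and handle slides.*

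*Proof.* Record the number of components on each edge. The $n$-component part of (2.1) becomes a colimit over necklaces equipped with a monotone, endpoint-preserving map $w$ from the vertices to $\{0,\dots,n\}$.

Collapsing the edges on which $w$ is constant only discards empty links, so it does not change the value of the diagram. This collapse is left adjoint to the inclusion of the necklaces for which $w$ is injective. On opposite categories it is a right adjoint, hence cofinal. We may therefore take the colimit over the necklaces with $w$ injective. Such a necklace is determined by saying, for each $0<i<n$, whether $i$ is not a vertex ($0$), an inner vertex of a bead ($*$) or a joint between beads ($1$). This proves the first claim.

By general position, every point of $\mathcal K_c$ can be moved to one coming from an ordered link in $D^3$. A generic path in $\mathcal K_c$ between two such points consists of isotopies, reorderings within groups, and finitely many moments at which a component crosses the dual of a component from an earlier stage. Such a crossing is a handle slide. Conversely, every handle slide arises in this way, for $c=1\cdots1$ and a suitable ordering. ∎

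### 2.3. Stabilisation

Boundary connected sum $\natural$ makes $X_\bullet$ a homotopy-coherent monoid in simplicial spaces. Passing to the generated Segal space preserves finite products [Rez01, Theorem 7.1]. So $\mathcal C$ is a monoidal category with unit $D^3$, and on links $\natural$ is split union.

By the Eckmann–Hilton argument, $\mathcal E$ is homotopy commutative. Moreover, for $x\in\mathcal E$, the three self-maps
$$w\mapsto w\circ x,\qquad w\mapsto x\,\natural\,w,\qquad w\mapsto(x\,\natural\,\mathrm{id}_M)\circ w\tag{2.2}$$
of $\mathcal K(M)$ are homotopic.

Let $U_\pm\in\mathcal E$ be the $\pm1$-framed unknots, and put $u=U_+\natural\,U_-$. The morphisms $u\,\natural\,\mathrm{id}_M$ form a natural endomorphism of the identity functor of $\mathcal C$. We define $\mathcal K_\infty(M)$ as the telescope of postcomposition with it. These spaces are the fibres of $\mathcal K_\infty\to\mathcal M$.

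Cap off each manifold with a ball and take the Madsen–Tillmann map, translated so that $D^3$ goes to the basepoint. Composing with the connecting map of the sequence defining $\mathbf K$ gives
$$\omega\colon\mathcal M\longrightarrow\Omega^\infty MTSO(3)\longrightarrow\Omega^{\infty-1}\mathbf K .$$

**Theorem A.** *There is a map $\mathcal K_\infty\to\mathrm{fib}(\omega)$ over $\mathcal M$ which is an integral homology equivalence on each fibre. In particular it is a homology equivalence, and $H_*(\mathcal K_\infty(M))\cong H_*(\Omega^\infty\mathbf K)$ for every $M$.*

Let $W$ denote either $\mathcal C$ or $X$. Let $\mathcal B_p(W)\subseteq W_{p+1}$ be the union of the path-components on which the first $p+1$ vertices are balls. This is a simplicial space, augmented over $\mathcal M$ by the last vertex.

For $W=\mathcal C$ it is the bar construction $\mathcal E^p\times\mathcal K$. For $W=X$ it is the nerve of the category in Theorem 1.3(2).

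**Theorem B.** *In both cases, $|\mathcal B_\bullet(W)|\to\mathcal M$ is a weak equivalence.*

## 3. A contractibility criterion

Let $I$ be a finite set. An *$I$-cube* $A$ is a contravariant functor $S\mapsto A_S$ from subsets of $I$ to spaces.

**Definition 3.1.** An $I$-cube $A$ is *generic* if, for every $S\subseteq I$, the latching map
$$\operatorname*{colim}_{S'\supsetneq S}A_{S'}\longrightarrow A_S$$
is $(|I\smallsetminus S|-1)$-connected. There is no condition for $S=I$.

**Lemma 3.2.**

(a) *Constant cubes are generic, and colimits of generic cubes are generic.*

(b) *Let $B\to A$ be a map of $I$-cubes with $A$ generic. Suppose that for all $S\subseteq I$ and $a\in A_S$, the $S$-cube $S'\mapsto\mathrm{fib}_a(B_{S'}\to A_{S'})$ is generic. Then $B$ is generic.*

*Proof.* (a) For a constant cube, the latching maps at proper subsets are equivalences. Latching maps commute with colimits, and a colimit of $k$-connected maps is $k$-connected.

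(b) Let $h_S$ be the cube whose value is a point on subsets of $S$ and is empty elsewhere. Its latching map is $\varnothing\to*$ at $S$, and is an equivalence at every other subset. So attaching a cell $D^d\times h_S$ to a cube adds a relative $d$-cell to the latching map at $S$, and changes the other latching maps by cobase change.

Take relative CW approximations of the latching maps, in order of decreasing $|S|$. This shows that a cube is generic if and only if it can be built from cells $D^d\times h_S$ with $d\geqslant|I\smallsetminus S|$.

Pull such a cell structure on $A$ back to $B$; colimits of cubes are stable under base change. Over a cell $D^d\times h_S$ we attach $D^d\times F$ along $S^{d-1}\times F$. Here $F$ is one of the $S$-cubes in the hypothesis, extended by the empty space. It is built from cells $D^e\times h_{S'}$ with $e\geqslant|S\smallsetminus S'|$. Hence $B$ is built from cells $D^{d+e}\times h_{S'}$ with $d+e\geqslant|I\smallsetminus S'|$. ∎

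**Theorem 3.3.** *Let $\mathscr P$ be a class of non-empty spaces. Suppose that for every $P\in\mathscr P$ and every finite set $I$ there is a generic $I$-cube $S\mapsto P_S$ in $\mathscr P$, with $P_\varnothing=P$, that satisfies the following factorisation condition.*

> *For each $i\in I$ there are a category $\mathcal D$ with $|\mathcal D|\simeq P_{\{i\}}$ and a diagram $F$ on $\mathcal D$ with values in $\mathscr P$, such that the composite $\operatorname{colim}F\to|\mathcal D|\to P$ is null-homotopic.*

*Then every member of $\mathscr P$ is weakly contractible.*

*Proof.* Suppose that every member of $\mathscr P$ is $(k-1)$-connected, which is true for $k=0$. Fix $P\in\mathscr P$ and take a cube with $|I|=k+2$.

The map $\operatorname{colim}F\to|\mathcal D|$ is a colimit of the $k$-connected maps $F(d)\to*$, so it is $k$-connected. Its composite to $P$ is null. Hence $P_{\{i\}}\to P$ lands in one path-component if $k=0$, and is zero on $\pi_k$ if $k\geqslant1$.

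Put $Z=\operatorname{colim}_{S\neq\varnothing}P_S$. Since the cube is generic, $Z\to P$ is $(k+1)$-connected.

If $k=0$, every path-component of $P$ meets the image of some $P_{\{i\}}$. All of these images lie in the same component, since $P_I$ is non-empty. So $P$ is connected.

If $k\geqslant1$, choose a basepoint in $P_I$. The poset of non-empty subsets of $I$ is contractible, so $Z$ is also the colimit in pointed spaces. On pointed $(k-1)$-connected spaces, $\pi_k$ preserves colimits, by the van Kampen and Hurewicz theorems. Thus $\pi_kZ$ is generated by the images of the groups $\pi_kP_S$. Each map $P_S\to P$ factors through some $P_{\{i\}}$. So the surjection $\pi_kZ\to\pi_kP$ is zero, and $P$ is $k$-connected. ∎

## 4. Surgery and general position lemmas

We use the Lickorish–Wallace theorem in the following relative form; see [Rob97].

**Fact 4.1.** *Two compact connected 3-manifolds with identified boundaries are related, relative to the boundary, by surgery on a framed link.*

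Write a spectator with $j+l$ components as $J\sqcup K$. There are two simplicial maps $\phi,\sigma\colon X^{j+l}_\bullet\to X^j_\bullet$. The map $\phi$ forgets $K$, and the map $\sigma$ does surgery on $K$.

**Lemma 4.2.** *There is a simplicial homotopy from $\phi$ to $\sigma$. It induces a natural transformation $\eta\colon\phi\Rightarrow\sigma$ of functors $\mathcal C^{j+l}\to\mathcal C^j$, whose components are the surgeries on $K$.*

*Proof.* We define a map $X^{j+l}_\bullet\times\Delta^1\to X^j_\bullet$. Let $\tau\colon[r]\to[1]$ be monotone. If $\tau$ is constant at $0$ or at $1$, use $\phi$ or $\sigma$ respectively. If $\tau(i-1)=0$ and $\tau(i)=1$, send $(M,J\sqcup K;L_1,\dots,L_r)$ to
$$(M,J;L_1,\dots,L_i\cup K,\dots,L_r).$$
This commutes with faces and degeneracies, using the canonical identifications of §2.1. The last statement holds because passing to the generated Segal space preserves products. ∎

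**Lemma 4.3.** *Let $K_i$, for $i\in I$, be disjoint framed links in a 3-manifold $N$, and put $K_S=\bigcup_{i\in S}K_i$. Then the cube $S\mapsto\mathrm{Link}_r(N\smallsetminus K_S)$ is generic.*

*Proof.* After replacing $N$ by $N\smallsetminus K_S$ and $I$ by $I\smallsetminus S$, it suffices to consider the latching map at $\varnothing$. Let $q=|I|\geqslant1$.

Let $O_i\subseteq\mathrm{Link}_r(N)$ be the open set where the cores of the links miss the cores of $K_i$. The inclusion
$$\mathrm{Link}_r(N\smallsetminus K_S)\longrightarrow\bigcap_{i\in S}O_i$$
is a weak equivalence. Indeed, in a compact family we can shrink the tubes until they miss the cores of $K_S$, and then push them radially out of the tubes of $K_S$. So the latching map is equivalent to the inclusion $\bigcup_iO_i\subseteq\mathrm{Link}_r(N)$.

Consider a smooth family of links over $D^d$, with $d<q$, whose boundary lies in $\bigcup_iO_i$. A link outside this union meets the cores of every $K_i$. It does so at $q$ distinct points, since the $K_i$ are disjoint.

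The choices of a parameter in $D^d$ and of $q$ distinct points on the corresponding cores form a manifold of dimension $d+q$, which maps to $N^q$. The product of the cores of the $K_i$ has codimension $2q>d+q$. By multijet transversality, an arbitrarily small perturbation of the family makes the image miss this product. The perturbation extends from the cores to the tubes by isotopy extension, and it keeps the boundary inside the open set $\bigcup_iO_i$. Hence the inclusion is $(q-1)$-connected. ∎

Now let $E$ be a compact connected 3-manifold. For $1\leqslant i\leqslant j$ and $k\in\mathbb N$, let $b_{i,k}$ and $t_{i,k}$ be pairwise disjoint parametrised discs in $\partial E$. Assume that the $b$'s and the $t$'s are oriented oppositely.

A *tether of index $k$* is a system of $j$ disjoint embeddings $D^2\times[0,1]\hookrightarrow E$, standard near the ends and otherwise in the interior, the $i$th running from $b_{i,k}$ to $t_{i,k}$. Let $\mathrm{Teth}_p(E)$ be the space of $(p+1)$-tuples of disjoint tethers with indices $k_0<\dots<k_p$. These form a semi-simplicial space.

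**Lemma 4.4.** *The realisation $\|\mathrm{Teth}_\bullet(E)\|$ is weakly contractible.*

*Proof.* Define $Z_\bullet$ in the same way, but require only the core arcs of different tethers to be disjoint. The inclusion $\mathrm{Teth}_\bullet(E)\to Z_\bullet$ is a levelwise weak equivalence, since both sides are equivalent to spaces of disjoint framed arcs.

We apply [GRW14, Theorem 6.2] over a point; see also [Pal21, §5.5]. It says that $\|Z_\bullet\|$ is weakly contractible if the following two conditions hold.

- Each $Z_p$ is open in $Z_0^{p+1}$, and consists of the tuples with $(v_a,v_b)\in Z_1$ for all $a<b$.
- For every finite set of vertices $v_a$, possibly empty, there is a vertex $v$ with $(v_a,v)\in Z_1$ for all $a$.

The first condition is clear. For the second, choose an index larger than all those given. Join the corresponding discs by arcs in general position, and thicken them. ∎

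## 5. Proof of Theorem B

### 5.1. Categories of presentations

Fix $W=\mathcal C$ or $W=X$. For a vertex $x=(M,J)$ of $W^j$, let $W_{x/}$ be the simplicial space whose $p$-simplices are the fibre over $x$ of the first-vertex map $W^j_{p+1}\to W^j_0$.

In both cases $W_{x/}$ is a category. For $W=\mathcal C$ it is the category of objects under $x$. For $W=X$ it is the nerve of the topological poset of framed links in $M\smallsetminus J$, ordered by inclusion. This nerve is a complete Segal space, because its last-vertex maps are coverings with fibres the sets of chains of sublinks.

Let $\mathcal P(x)\subseteq W_{x/}$ be the full subcategory of objects for which the surgered manifold is a ball. We impose no condition on the position of the spectator in that ball.

**Theorem 5.1.** *For every $x$, the space $|\mathcal P(x)|$ is weakly contractible.*

By reversal, the fibre of $|\mathcal B_\bullet(W)|\to\mathcal M$ over $M$ is $|\mathcal P(M,\varnothing)|$. So Theorem 5.1 implies Theorem B.

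We apply Theorem 3.3 to the class $\mathscr P$ of all the spaces $|\mathcal P(x)|$, with all possible spectators. These spaces are non-empty, by Fact 4.1 and general position.

Fix $x=(M,J)$ and a finite set $I$. Choose a framed link in $M\smallsetminus J$ on which surgery gives a ball. Let $K_i$, for $i\in I$, be disjoint parametrised parallel copies of it, so that each $M_{K_i}$ is a ball. Put
$$x_S=(M,J\sqcup K_S),\qquad P_S=|\mathcal P(x_S)|.$$
Forgetting spectators makes $S\mapsto P_S$ an $I$-cube with $P_\varnothing=|\mathcal P(x)|$.

### 5.2. The cube is generic

We first show that, for each $p$, the cube $S\mapsto(W_{x_S/})_p$ is generic. For $W=X$ this is Lemma 4.3.

Let $W=\mathcal C$. For a necklace $\nu$, let $A(\nu)_S$ be the fibre over $x_S$ of the term of (2.1) indexed by $\nu$. We show that $A(\nu)$ is generic by induction on the number of beads.

A point $a\in A(\nu)_S$ has a last vertex $(M',J\sqcup K_S)$. The fibres of $A(\nu\vee\Delta^r)\to A(\nu)$ over the images of $a$ form the $S$-cube
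$$S'\longmapsto\mathrm{Link}_r\bigl(M'\smallsetminus(J\cup K_{S'})\bigr).$$
This is generic by Lemma 4.3, so Lemma 3.2(b) completes the induction.

By (2.1) and Lemma 3.2(a), the cube $S\mapsto(\mathcal C_{x_S/})_0$ is generic, and this holds for every choice of $M$, $J$ and disjoint links $K_i$. By the Segal condition, the fibres of the map from $p$-simplices to $(p-1)$-simplices that forgets the last morphism form cubes of the same kind. Lemma 3.2(b) now gives the claim for all $p$.

Whether the vertices of a simplex are balls does not depend on the spectator. So the fibres of the inclusions $\mathcal P(x_S)_p\subseteq(W_{x_S/})_p$ form constant cubes, whose value is a point or empty. By Lemma 3.2(b), the cube $S\mapsto\mathcal P(x_S)_p$ is generic. Taking the colimit over $p$ shows that $S\mapsto P_S$ is generic.

### 5.3. The factorisation condition

Fix $i$, and write $K=K_i$ and $x'=x_{\{i\}}$. Let $\iota\colon W_{x'/}\to W_{x/}$ forget that $K$ is a spectator. There is a second functor $\kappa\colon W_{x'/}\to W_{x/}$, which also does surgery on $K$, and there are natural transformations
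$$\iota\Longrightarrow\kappa\Longleftarrow\mathrm{const}_K.\tag{5.1}$$

For $W=X$ these are the inclusions $L\subseteq L\cup K\supseteq K$. For $W=\mathcal C$ they come from Lemma 4.2: for $w\colon x'\to y'$ we set
$$\kappa(w)=\eta_{y'}\circ\phi(w)\simeq\sigma(w)\circ\eta_{x'}.$$

The functor $\iota$ takes $\mathcal P(x')$ into $\mathcal P(x)$. The object $K$ lies in $\mathcal P(x)$, because $M_K$ is a ball. The functor $\kappa$ need not land in $\mathcal P(x)$, and we correct this by further surgery.

Let $\mathcal Q$ be the comma category of triples
$$\bigl(w\in\mathcal P(x'),\ \ v\in\mathcal P(x),\ \ \kappa(w)\to v\bigr).$$
The projection $\pi\colon\mathcal Q\to\mathcal P(x')$ is a cartesian fibration. Its fibre over $w$ is the category of objects of $\mathcal P(x)$ under $\kappa(w)$. This fibre is again of the form $\mathcal P(y)$:

- For $W=\mathcal C$, take $y$ to be the target of $\kappa(w)$.
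- For $W=X$ and $w=L$, take $y=(M_{L\cup K},\,J\sqcup L^*\sqcup K^*)$, with any parametrisation of the dual links.

Thus $|\mathcal Q|$ is the colimit of a diagram on $\mathcal P(x')^{\mathrm{op}}$ with values in $\mathscr P$.

Let $\pi'\colon\mathcal Q\to\mathcal P(x)$ be the other projection. Composing (5.1) with the morphisms $\kappa(w)\to v$ gives natural transformations
$$\iota\pi\Longrightarrow\pi'\Longleftarrow\mathrm{const}_K .$$
All three functors take values in the full subcategory $\mathcal P(x)$. So $|\mathcal Q|\to P_{\{i\}}\to P_\varnothing$ is null-homotopic.

The hypotheses of Theorem 3.3 are therefore satisfied. This proves Theorem 5.1 and Theorem B. ∎

## 6. The classifying space of the surgery category

**Proposition 6.1.** *There is a weak equivalence $|\mathcal C|\simeq\Omega^{\infty-1}\mathbf K$ under which the inclusion of the objects $\mathcal M\to|\mathcal C|$ corresponds to $\omega$.*

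The idea is to let the boundary of $M$ vary. We use three known results.

(C1) Let $\mathrm{Cob}$ be the category of closed oriented surfaces and 3-dimensional cobordisms. Then $|\mathrm{Cob}|\simeq\Omega^{\infty-1}MTSO(3)$ [GMTW09]. This is an equivalence of infinite loop spaces, with respect to disjoint union [Ngu17]. A bundle of closed 3-manifolds, viewed as a family of loops at $\varnothing$, corresponds to its Madsen–Tillmann map.

(C2) Let $\mathrm{Cob}^c$ be the category of connected surfaces with boundary $S^1$, and connected cobordisms with vertical boundary $S^1\times[0,1]$. Capping off induces a weak equivalence $|\mathrm{Cob}^c|\to|\mathrm{Cob}|$. This is [GRW14, Corollary 2.17 and Theorems 3.1 and 4.1], with $d=3$, $\kappa=l=0$ and $L=D^2$.

(C3) There is a map of spectra $\delta\colon\Sigma^\infty BSO(4)_+\to MTSO(3)$ with the following property [GT11, §3.3]. For a bundle $E\to B$ of compact oriented 4-manifolds, the Madsen–Tillmann map of the fibrewise boundary is
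$$\Sigma^\infty B_+\xrightarrow{\ \mathrm{trf}\ }\Sigma^\infty E_+\longrightarrow\Sigma^\infty BSO(4)_+\xrightarrow{\ \delta\ }MTSO(3).$$
Here $\mathrm{trf}$ is the Becker–Gottlieb transfer and the middle map classifies the vertical tangent bundle.

For $\Sigma\in\mathrm{Cob}^c$, define $X^j_\bullet(\Sigma)$ as in Definition 2.2, but with $M$ a morphism $D^2\to\Sigma$. Gluing on cobordisms makes this a functor of $\Sigma$, and $X^j_\bullet(D^2)=X^j_\bullet$.

### 6.1. Independence of the boundary

**Lemma 6.2.** *The functor $\Sigma\mapsto|X_\bullet(\Sigma)|$ sends every morphism of $\mathrm{Cob}^c$ to a weak equivalence.*

*Proof.* Let $N,N'\colon\Sigma\to\Sigma'$ be two morphisms. By Fact 4.1, $N'\cong N_K$ for a framed link $K\subset N$, say with $l$ components. Gluing on $N$, with $K$ as a spectator, gives a map $X_\bullet(\Sigma)\to X^l_\bullet(\Sigma')$. Its composites with $\phi$ and $\sigma$ are the maps induced by $N$ and $N'$. The homotopy of Lemma 4.2 does not involve the boundary, so these two maps are homotopic.

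In particular, every endomorphism induces a map homotopic to the identity. There are morphisms in both directions between any two objects, so the lemma follows. ∎

By Quillen's Theorem B, we obtain a fibre sequence
$$|X_\bullet|\longrightarrow\operatorname*{colim}_{\Sigma\in\mathrm{Cob}^c}|X_\bullet(\Sigma)|\longrightarrow|\mathrm{Cob}^c|.\tag{6.1}$$

### 6.2. The total space

Let $Y_1=\coprod_nB(G\wr\Sigma_n)$, the classifying space of the groupoid of finite sets equipped with a principal $G$-bundle. Let $Y_r=Y_1^r$ be its bar construction under disjoint union. By the Barratt–Priddy–Quillen–Segal theorem [Seg74],
$$|Y_\bullet|\simeq\Omega^{\infty-1}\Sigma^\infty BG_+ .$$
Recording the components of each link, with their $G$-torsors of parametrisations, gives a simplicial map $X_\bullet(\Sigma)\to Y_\bullet$ that is natural in $\Sigma$.

**Lemma 6.3.** *For every $r$, the map $\operatorname{colim}_\Sigma X_r(\Sigma)\to Y_r$ is a weak equivalence.*

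*Proof.* The fibre over a point with $j$ components in total is $\operatorname{colim}_\Sigma X_0^j(\Sigma)$. We show that this is contractible. For $j=0$ the functor is corepresented by $D^2$, and the colimit of a corepresentable functor is contractible.

Let $j\geqslant1$. Choose discs $b_{i,k}$ in the incoming boundary $D^2$, and discs $t_{i,k}$ in the boundary of the $i$th copy of $T_1$, as in Lemma 4.4. Let $R_p(\Sigma)$ be the moduli space of pairs $(M,J)$ together with $p+1$ disjoint tethers, of increasing indices, in the exterior of $J$. By Lemma 4.4, the augmentation $\|R_\bullet(\Sigma)\|\to X^j_0(\Sigma)$ is a weak equivalence.

Removing the tubes and the tethers from $M$ leaves a connected cobordism. Its incoming boundary is a connected surface $\Sigma_{k_0,\dots,k_p}$ that depends only on the indices. Therefore
$$R_p(\Sigma)\simeq\coprod_{k_0<\dots<k_p}\mathrm{Cob}^c(\Sigma_{k_0,\dots,k_p},\Sigma),$$
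naturally in $\Sigma$.

So recording the indices identifies $\operatorname{colim}_\Sigma R_\bullet(\Sigma)$ with the semi-simplicial set of increasing tuples in $\mathbb N$. Its realisation is an infinite simplex, which is contractible. ∎

With (C1) and (C2), the sequence (6.1) becomes
$$|\mathcal C|\longrightarrow\Omega^{\infty-1}\Sigma^\infty BG_+\xrightarrow{\ f\ }\Omega^{\infty-1}MTSO(3).\tag{6.2}$$

The vertices $X_0(\Sigma)$ have contractible colimit. Hence $\mathcal M\to|\mathcal C|$ is the composite of
$$\mathcal M=\mathrm{Cob}^c(D^2,D^2)\longrightarrow\Omega|\mathrm{Cob}^c|$$
with the connecting map of (6.2). After capping off, and closing up both ends with balls, the displayed map is the translated Madsen–Tillmann map used to define $\omega$.

### 6.3. The map $f$

For $\Sigma\in\mathrm{Cob}$, define $\bar X_\bullet(\Sigma)$ in the same way as before, now allowing $M$ to be any morphism $\varnothing\to\Sigma$. The fibre of $\bar X_r(\Sigma)\to Y_r$ over a point with $j$ components is corepresented by the disjoint union of $j$ tori. So $\operatorname{colim}_\Sigma\bar X_r(\Sigma)\simeq Y_r$.

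Capping off and gluing in a ball maps $X_\bullet$ to $\bar X_\bullet$, compatibly with the maps to $Y_\bullet$. Hence $f$ is also given by
$$|Y_\bullet|\xleftarrow{\ \simeq\ }\operatorname*{colim}_{\Sigma\in\mathrm{Cob}}|\bar X_\bullet(\Sigma)|\longrightarrow|\mathrm{Cob}|.$$
Disjoint union makes these into maps of connected $E_\infty$-spaces. Thus $f=\Omega^{\infty-1}\beta$ for a map of spectra $\beta\colon\Sigma^\infty BG_+\to MTSO(3)$. This map is determined by the family of loops in $|\mathrm{Cob}|$ associated to $BG\subset Y_1$.

Represent this family by the $G$-equivariant 1-simplex consisting of a single tube with a collar attached. Its two vertices are $T_1$ and $T_2$, viewed as morphisms from $\varnothing$ to the torus. Each is joined to the basepoint of the contractible space $\operatorname{colim}_\Sigma\bar X_0(\Sigma)$ by that same morphism. So the loop is
$$\varnothing\xrightarrow{\ T_1\ }S^1\times S^1\xleftarrow{\ T_2\ }\varnothing .$$

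Compose both morphisms with the reverse of $T_2$. This expresses the loop as the difference of two closed $G$-manifolds. Write $V=V_1\oplus V_2$ for the standard representation of $G$. Then, up to an overall sign,
$$\beta=[S(V)]-[S(V_1\oplus\mathbb R)\times S(V_2)],$$
where the brackets denote the Madsen–Tillmann maps of the associated bundles over $BG$. The first term is $s$.

Apply (C3) to the disc bundle of $V$. This shows that $s$ is the restriction of $\delta$ along $BG\to BSO(4)$.

Next apply (C3) to the bundle $\rho\colon E\to BG$ with fibre $D(V_1\oplus\mathbb R)\times S(V_2)$. Its vertical tangent bundle is
$$V_1\oplus\mathbb R\oplus TS(V_2)\cong\rho^*V.$$
The choice of orientation does not matter, as reflection in $\mathbb R$ reverses it equivariantly. So the second term of $\beta$ is $s\circ\chi$, where $\chi=\rho_*\circ\mathrm{trf}$.

On homology, $\chi$ is multiplication by the Euler characteristic of $D^3\times S^1$ [BG75], which is zero. So $1-\chi$ is a homology isomorphism of connective spectra, and hence an equivalence. We have shown that $\beta=\pm s\circ(1-\chi)$ differs from $s$ by a self-equivalence of the source.

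Therefore $\mathrm{fib}(\beta)\simeq\mathbf K$, compatibly with the connecting maps from $\Sigma^{-1}MTSO(3)$. Together with (6.2), this proves Proposition 6.1. ∎

## 7. Proof of Theorem A and its corollaries

### 7.1. Group completion

We use the following form of the group completion theorem [MS76, Proposition 2]. If a topological monoid $\mathcal E$ acts on a space $F$ by homology equivalences, then the map
$$F\longrightarrow\mathrm{fib}(F/\!\!/\mathcal E\to B\mathcal E)$$
is a homology equivalence.

Regard $\mathcal E$ as the full subcategory of $\mathcal C$ on the object $D^3$. By Theorem 5.1 and reversal,
$$|\mathcal E_{/M}|=\mathcal K(M)/\!\!/\mathcal E$$
is contractible for every $M$. By Quillen's Theorem A, $B\mathcal E\to|\mathcal C|$ is a weak equivalence.

Let $\Pi(M)$ be the space of paths in $|\mathcal C|$ from $D^3$ to $M$. The natural map $\mathcal K(M)\to\Pi(M)$ factors as
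$$\mathcal K(M)\longrightarrow\mathrm{fib}\bigl(|\mathcal E_{/M}|\to B\mathcal E\bigr)\longrightarrow\mathrm{fib}\bigl(|\mathcal C_{/M}|\to|\mathcal C|\bigr)=\Pi(M).\tag{7.1}$$
The second map is an equivalence, since both total spaces are contractible and the bases are equivalent.

Now take the telescope of (7.1) under postcomposition with $u\,\natural\,\mathrm{id}_M$. This commutes with the action of $\mathcal E$, which is by precomposition. On $\Pi(M)$ it is an equivalence. So we obtain a map
$$\mathcal K_\infty(M)\longrightarrow\mathrm{fib}\bigl(\mathcal K_\infty(M)/\!\!/\mathcal E\to B\mathcal E\bigr)\simeq\Pi(M),\tag{7.2}$$
natural in $M$.

We check that $\mathcal E$ acts on $\mathcal K_\infty(M)$ by homology equivalences. By (2.2), the element $u$ acts invertibly on $H_*(\mathcal K_\infty(M))$. Since $\pi_0\mathcal E$ is commutative, so do $U_+$ and $U_-$.

Let $x\in\pi_0\mathcal E$. Isotopies and handle slides in $S^3$ can be made to avoid a small ball. So Theorem 1.1 and Lemma 2.4 give an equation
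$$x\,U_+^aU_-^b=U_+^cU_-^d\tag{7.3}$$
in $\pi_0\mathcal E$, for some $a,b,c,d\geqslant0$. Hence $x$ also acts invertibly.

It follows that (7.2) is a homology equivalence. By naturality, the maps (7.2) are the maps on fibres of a map
$$\mathcal K_\infty\longrightarrow\mathrm{fib}\bigl(\mathcal M\to|\mathcal C|\bigr)$$
over $\mathcal M$. By Proposition 6.1, the target is $\mathrm{fib}(\omega)$, and $\Pi(M)\simeq\Omega^\infty\mathbf K$. The Serre spectral sequence shows that the map of total spaces is a homology equivalence as well. This proves Theorem A. ∎

### 7.2. Proof of Corollary 1.4

(1) The group $\pi_0\mathbf K=\pi_1B\mathcal E$ is the group completion of $\pi_0\mathcal E$. By (7.3) it is generated by $U_+$ and $U_-$. These are independent, because the numbers of positive and negative eigenvalues of the linking matrix are additive and invariant under handle slides. So $\pi_0\mathbf K=\mathbb Z^2$.

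The ring $H^*(BG;\mathbb Q)$ is the subring of $\mathbb Q[e_1,e_2]$, with $|e_i|=2$, that is fixed by $(e_1,e_2)\mapsto(-e_1,-e_2)$. It has dimension $2k+1$ in degree $4k$, and vanishes in other degrees.

By the Thom isomorphism, $H^*(MTSO(3);\mathbb Q)$ has dimension one in each degree $4k-3$ with $k\geqslant0$, and vanishes in other degrees. So $s$ is rationally trivial.

In positive degrees, $\pi_*\mathbf K\otimes\mathbb Q$ therefore has dimension $2k+2$ in degree $4k$, and is zero otherwise. Each component of $\Omega^\infty\mathbf K$ thus has rational cohomology $\Lambda$. Now apply Theorem A.

(2) Ebert [Ebe13] proved that the Madsen–Tillmann map of any bundle of closed oriented 3-manifolds is zero on rational cohomology in positive degrees.

Let $Z=\Omega^{\infty-1}\mathbf K$. This is a connected infinite loop space of finite type, so its rationalisation $Z_{\mathbb Q}$ is a product of Eilenberg–MacLane spaces. By Ebert's theorem, the composite $B\mathrm{Diff}_\partial(M)\to Z\to Z_{\mathbb Q}$ is null-homotopic.

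Let $F$ be the part of $\mathrm{fib}(\omega)$ lying over $B\mathrm{Diff}_\partial(M)$. A null-homotopy gives a map $F\to\Omega Z_{\mathbb Q}$ whose restriction to the fibre $\Omega Z$ is rationalisation, up to translation. Since $\pi_0\Omega Z=\mathbb Z^2$ is torsion-free, each component of $F$ meets the fibre in a single component.

The Leray–Hirsch theorem shows that each component of $F$ has rational cohomology $H^*(B\mathrm{Diff}_\partial(M);\mathbb Q)\otimes\Lambda$. This is an isomorphism of algebras, as $\Lambda$ is free. Theorem A transfers the result to $\mathcal K_\infty$.

(3) By the proof of (2), the map $\mathcal K_\infty\to\mathcal M$ is injective on rational cohomology, and so it is surjective on rational homology. Every homology class of the telescope $\mathcal K_\infty$ comes from a finite stage, and stabilisation is a map over $\mathcal M$. Hence $\mathcal K\to\mathcal M$ is also surjective on rational homology. ∎
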